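# Phonons Versus Composite Bosons from the Gap Ratio Alone: Rigorous Bounds in Eliashberg Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what the tunneling gap $\Delta_g$ and $T_c$ reveal, without infrared data, about the boson that mediates s-wave pairing. In isotropic Eliashberg theory with purely attractive coupling we prove that $2\Delta_g/T_c<16$ for every temperature-independent spectrum. For a composite boson whose spectrum is depleted below $2\Delta_g$ the bound drops to $6$. It drops to $5.5$ if the remaining spectrum is a broad continuum, as in a marginal Fermi liquid. The bounds hold at any coupling strength and any mean free path.

---

Whether the pairing boson of a superconductor is a phonon or an excitation of the carriers themselves is hard to decide from experiment. Varelogiannis and Pietronero [1] proposed a test for the s-wave case. A composite boson should acquire a gap $2\Delta_g$ below $T_c$ [2], so that infrared absorption in a clean sample starts at $4\Delta_g$. They compared an absorption edge near $8T_c$ with tunneling values $2\Delta_g\approx5.5T_c$–$6T_c$ and rejected composite bosons. This argument requires the clean limit and a correct assignment of the edge. It also cannot rule out phonons, since an electronic mode bound below $2\Delta_g$ produces the same kind of edge [3].

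We show here that *the gap ratio by itself constrains the boson, in both directions*. This requires upper bounds on $2\Delta_g/T_c$ that hold for all spectral shapes. What is known about the ratio comes from interpolation formulas [4], functional derivatives combined with numerical solutions [5], and the strong-coupling limit [6]. Rigorous bounds now exist for $T_c$ [7,8], but a recent study notes that there is no analogous global bound on the gap ratio [9]. Even finiteness is not obvious, because the ratio diverges for more singular interactions [10].

We consider isotropic Eliashberg theory with a constant density of states and $\mu^*=0$. The interaction at $T=0$ is

$$\lambda(\nu)=\int k_\Omega(\nu)\,d\Lambda(\Omega),\qquad k_\Omega(\nu)=\frac{\Omega^2}{\Omega^2+\nu^2},\qquad d\Lambda=\frac{2\alpha^2F(\Omega)}{\Omega}\,d\Omega ,$$

where $\Lambda$ is any finite positive measure on a bounded range of $\Omega>0$. The gap $\Delta_g$ is the edge of the tunneling density of states at $T=0$. The normal state is linearly stable for $T\ge T_c$. Its interaction $\lambda_N$ may differ from $\lambda$, and we assume only that

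$$\lambda_N(2\pi kT)\ge\lambda(2\pi kT),\qquad k\ge1,\quad T\ge T_c. \tag{1}$$

Independent phonons satisfy (1) with equality. The composite boson of Ref. [1] satisfies it because the transition removes the weight below $2\Delta_g$. So does any upward transfer of weight that conserves $\int\Omega\,\alpha^2F\,d\Omega$. Our results are the following.

**(A)** *For every spectrum, $2\Delta_g/T_c<16$.*

**(B)** *If $\alpha^2F$ vanishes below $2\Delta_g$, then $2\Delta_g/T_c<6$.*

**(C)** *If in addition $\alpha^2F$ is non-decreasing between $2\Delta_g$ and $8\Delta_g$, then $2\Delta_g/T_c<5.5$.*

The idea is to build, from the $T=0$ solution, a trial state that destabilizes the normal metal at a temperature fixed by $\Delta_g$. All numbers in the proof are values of explicit functions, rounded in the safe direction.

We begin with the $T=0$ solution. With $\tan\theta(\omega)=\Delta(i\omega)/\omega$ and $\theta(-\omega)=\pi-\theta(\omega)$, the Eliashberg equations are

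$$S(i\omega)\equiv\phi+i\omega Z=i\omega+\frac12\int\lambda(\omega-\omega')G(i\omega')\,d\omega',\qquad G(i\omega)\equiv\sin\theta+i\cos\theta=\frac{S(i\omega)}{|S(i\omega)|}. \tag{2}$$

They imply the angular form used in Ref. [11],

$$\omega\sin\theta(\omega)=\frac12\int\lambda(\omega-\omega')\sin[\theta(\omega')-\theta(\omega)]\,d\omega'. \tag{3}$$

Isotropic non-magnetic scattering drops out of (3) and of the equation for $T_c$, so the mean free path plays no role.

By the superconducting solution we mean one in which $\theta$ is positive and non-increasing, and $G$ is causal. Causality means that

$$G(z)=C+\frac1\pi\int\Big[\frac1{E-z}-\frac{E}{1+E^2}\Big]\rho(E)\,dE \tag{4}$$

with $C$ real and $\rho$ a positive measure. Inserting (4) in (2) gives

$$S(z)=z+C'+\int\Big[\frac1{t-z}-\frac t{1+t^2}\Big]d\sigma(t),\qquad G(z)=\Big[\frac{S(z)}{S(-z)}\Big]^{1/2}, \tag{5}$$

where $\sigma\ge0$ arises from $\rho$ by the shifts $t=E+\Omega\,\mathrm{sgn}E$.

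The largest solution with $\Delta\ge0$ has these properties. To see this, iterate (2) starting from $G=1$. The iteration preserves causality by (5). It preserves monotonicity of $\theta$, and the ordering of two functions $\theta$ on $\omega>0$, because $\lambda$ is even and decreasing in $|\nu|$. The iterates therefore decrease to the largest solution, which inherits both properties. Equation (2) also gives $\theta=O(\omega^{-2})$, which makes the sums below converge.

The tunneling density of states is $N(E)=[\rho(E)+\rho(-E)]/2$. If $\Delta_g=0$ there is nothing to prove, so *we set $\Delta_g=1$*. Then

$$\cos\theta(\omega)=\frac2\pi\int_1^\infty\frac{\omega N(E)}{E^2+\omega^2}\,dE,\qquad \ln G(z)=\frac{2z}\pi\int_1^\infty\frac{\xi(E)}{E^2-z^2}\,dE,\qquad 0\le\xi\le\pi. \tag{6}$$

The second formula is the standard exponential representation of (4), with $\xi(E)=\arg G(E+i0)$ [12]. The identity $G(z)G(-z)=1$ makes $\xi$ even, and together with $G(0)=1$ it makes $\xi$ vanish inside the gap.

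We now derive a criterion for instability. Fix $T=1/\beta$ and put $a=\pi T$, $\omega_n=(2n+1)a$ and $\lambda_k=\lambda(2ak)$. For the interaction $\lambda$, the normal state is unstable if the quadratic form of the linearized gap equation [7],

$$Q(u)=\sum_{n\ge0}\omega_nu_n^2+\frac a2\sum_{n,m\ge0}\big[\lambda_{n-m}(u_n-u_m)^2-\lambda_{n+m+1}(u_n+u_m)^2\big],$$

is negative for some $u$. For positive non-increasing $u$, the coefficient of each $\lambda_k$ is non-positive, as observed in Refs. [13,8]. Indeed,

$$\sum_n(u_n-u_{n+k})^2\le\sum_{n<k}u_n^2\le\frac12\sum_{n+m+1=k}(u_n+u_m)^2 .$$

By (1), $Q(u)<0$ for such a $u$ therefore implies $T_c>T$.

Let $\theta_n=\theta(\omega_n)$ be the values of the *zero-temperature* solution. Define $\ell_n$ as the error made when the integral in (3) is replaced by a Matsubara sum:

$$\omega_n\sin\theta_n=a\sum_{m\ge0}\big[\lambda_{n-m}\sin(\theta_m-\theta_n)+\lambda_{n+m+1}\sin(\theta_m+\theta_n)\big]+\ell_n. \tag{7}$$

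We take the trial state $w_n=\tan(\theta_n/2)$ and write $c_n=1/(1+w_n^2)$ and $v_n=w_n^2/\sin\theta_n=w_n/(2c_n)$. The addition formulas give

$$(v_n\mp v_m)\sin(\theta_n\mp\theta_m)=(w_n\mp w_m)^2\,[1\pm w_nw_m(c_n+c_m)].$$

Multiplying (7) by $v_n$, summing and symmetrizing, we obtain the exact identity

$$Q(w)=\sum_nv_n\ell_n-\frac a2\sum_{n,m}w_nw_m(c_n+c_m)\big[\lambda_{n-m}(w_n-w_m)^2+\lambda_{n+m+1}(w_n+w_m)^2\big]. \tag{8}$$

Every term of the double sum is non-negative, so we may keep only those with $n=0$ or $m=0$. Let

$$\gamma=\sin\theta_0(1-\cos\theta_0)=4w_0^3c_0^2,\qquad \nu_0=2a,\qquad \nu_n=(\omega_n^2+a^2)^{1/2}\quad(n\ge1).$$

The term $(0,0)$ contributes $-2a\gamma\lambda(\nu_0)v_0$. For the terms $(0,n)$ and $(n,0)$ we use $c_n\ge c_0$ and

$$k_\Omega(\omega_n-a)(w_0-x)^2+k_\Omega(\omega_n+a)(w_0+x)^2\ge2w_0^2\,k_\Omega(\nu_n),$$

which follows by minimizing over $x$. Together they contribute at most $-2a\gamma\lambda(\nu_n)v_n$. Hence *$T_c>T$ whenever*

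$$\ell_n<2a\gamma\,\lambda(\nu_n)\qquad\text{for all }n\ge0. \tag{9}$$

Both sides are integrals over $d\Lambda(\Omega)$, so (9) can be checked one boson frequency at a time.

Let us estimate the contribution of one frequency $\Omega$ to $\ell_n$, writing $\omega=\omega_n$. As in the mixed representation of Ref. [14], we insert (4) in the standard sum

$$T\sum_{m\in\mathbb Z}\frac{2\Omega}{\Omega^2+(\omega-\omega_m)^2}\,\frac1{E-i\omega_m}=\frac{1+n_B-n_F(E)}{E+\Omega-i\omega}+\frac{n_B+n_F(E)}{E-\Omega-i\omega},$$

where $n_B=n_B(\Omega)$, and subtract its $T=0$ form. Define $p$ and $q$ by $G(i\omega\pm\Omega)=G(i\omega)e^{\pm p+iq}$, which is consistent with $G(z)G(-z)=1$. Since $\sin(\theta'-\theta)=-\mathrm{Im}(G'/G)$, the contribution is $\ell^B+\ell^F$, with

$$\ell^B=\pi\Omega n_B\cosh p\,\sin q,\qquad \ell^F=\mathrm{Im}\,\frac{\Omega^2}{G(i\omega)}\int\frac{\rho(E)\,\mathrm{sgn}E\;n_F(|E|)}{(E-i\omega)^2-\Omega^2}\,dE .$$

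These terms describe thermal bosons and thermal quasiparticles.

For the second term, $|G(i\omega)|=1$ gives

$$\ell^F\le2\int_1^\infty Nn_F\frac{\Omega^2}{\sqrt D}\,dE,\qquad D=(\Omega^2+\omega^2+E^2)^2-4\Omega^2E^2 . \tag{10}$$

Maximizing over $\Omega$ shows that

$$(\Omega^2+\omega^2+E^2)/\sqrt D\le(1+E^2/\omega^2)^{1/2}. \tag{11}$$

For the first term we apply the Schwarz–Pick lemma to $G$ at the points $i\omega$ and $i\omega+\Omega$. With $\alpha=\pi/2-\theta(\omega)$ it reads

$$\cosh p\le\cos q+\frac{\Omega^2}{2\omega^2}\sin\alpha\,\sin(\alpha+q).$$

The product of the sines of the angles of a triangle is at most $\kappa=3\sqrt3/8$. Therefore

$$\cosh p\le1+\frac{\Omega^2}{2\omega^2},\qquad \cosh p\,\sin q\le\frac12+\frac{\kappa\Omega^2}{2\omega^2}. \tag{12}$$

To bound $q$, let $P(E)=\omega/(E^2+\omega^2)$ and $W(y)=\int_y^\infty\max(P'',0)\,dE$. From (6),

$$q=\int_1^\infty\frac\xi\pi\big[P(E+\Omega)+P(E-\Omega)-2P(E)\big]dE\le\int_0^\Omega(\Omega-s)\big[W(1+s)+W(1-s)\big]ds .$$

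The function $W$ is non-increasing and equals $-P'$ for $y\ge\omega/\sqrt3$. Moreover $W(s)+W(-s)=-2P'(\omega/\sqrt3)=2\kappa/\omega^2$. For $\omega\le\sqrt3$ this gives $q\le-\Omega^2P'(y)$ at $y=\max(1-\Omega,\omega/\sqrt3)$. Using $d\ln(-P')/dy\ge-3/(2\omega)$, we conclude that

$$q\le\frac{\kappa\Omega^2}{\omega^2}\quad(\text{all }\omega),\qquad\qquad q\le\frac{2\omega\,\Omega^2}{(1+\omega^2)^2}\,e^{3\Omega/2\omega}\quad(\omega\le\sqrt3). \tag{13}$$

We still need a lower bound on $\theta_0$, since $\gamma$ increases with $\theta_0$. We obtain it by a comparison of the kind used in Markov's moment problem [12]. Suppose that $\xi=\pi/2$ on $(1,L)$, which is no restriction when $L=1$. For $M>L$ consider

$$G_*(z)=\Big[\frac{(1+z)(L+z)}{(1-z)(L-z)}\Big]^{1/2}\frac{M-z}{M+z},\qquad \theta_*(\omega)=\arctan\frac1\omega-\arctan\frac\omega L+2\arctan\frac\omega M .$$

Its phase $\xi_*$ equals $\pi/2$ on $(1,L)$, $\pi$ on $(L,M)$, and $0$ beyond. *If $\theta(\omega_*)\ge\theta_*(\omega_*)$ at a single point $\omega_*$, then*

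$$\theta(\omega)\ge\theta_*(\omega)\quad(0<\omega\le\omega_*),\qquad |G(E)|\le|G_*(E)|\quad(1<E<L). \tag{14}$$

Indeed, $\xi-\xi_*$ is non-positive below $M$ and non-negative above. For $-\omega_*^2\le z^2<L^2$, the ratio $(E^2+\omega_*^2)/(E^2-z^2)$ is positive and non-increasing on $E>L$. Replacing it by its value at $M$ gives

$$\int_L^\infty\frac{\xi-\xi_*}{E^2-z^2}\,dE\le\frac{M^2+\omega_*^2}{M^2-z^2}\int_L^\infty\frac{\xi-\xi_*}{E^2+\omega_*^2}\,dE\le0 ,$$

and (14) follows from (6).

We can now prove (A). Take $\beta=8$, so that $a=\pi/8$. Choose $L=1$, $\omega_*=1+\sqrt2$ and $M=\omega_*^2$. Then $\theta_*(\omega_*)=0$, so (14) applies and gives

$$\theta_0>0.9569,\qquad \cos\theta_0<0.577,\qquad 2\gamma>0.693 .$$

It suffices to show that $(\ell^B+\ell^F)/[a\,k_\Omega(\nu_n)]<0.693$ for all $n$ and $\Omega$.

Put $y=\Omega^2/a^2$. The product formula for $\sinh$ gives

$$\pi\Omega n_B=a\,e^{-\pi\Omega/2a}/\Pi,\qquad \Pi=\prod_{k\ge1}\big(1+y/4k^2\big).$$

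For $n\ge1$, the factor $(1+\Omega^2/\nu_n^2)(1+\Omega^2/2\omega_n^2)/\Pi$ is at most $1$, by comparison with the first two factors of $\Pi$. For $n=0$ it is at most

$$\frac{1+y/2}{1+0.16y+0.01y^2}\le1.75 .$$

We use the first bound in (12), the second bound in (13) for $n=0,1$, and the first bound in (13) for $n\ge2$. This gives

$$\frac{\ell^B}{a\,k_\Omega(\nu_n)}\le\begin{cases}14a^3/(1+a^2)^2<0.637,&n=0,\\ 60a^3/(1+9a^2)^2<0.638,&n=1,\\ 26\kappa/25<0.676,&n\ge2.\end{cases}$$

For the quasiparticle term, note that $\nu_n^2\le\omega_n^2+1$ and that $e^{-8E}(E^2+a^2)^{3/2}$ decreases for $E\ge1$. Equations (10), (11) and (6) then give

$$\frac{\ell^F}{a\,k_\Omega(\nu_n)}\le\frac2{a^2}\int Nn_F\sqrt{E^2+a^2}\,dE\le\frac\pi{a^3}e^{-8}(1+a^2)^{3/2}\cos\theta_0<0.013 .$$

The total is below $0.689$. Hence $T_c>\Delta_g/8$, which is (A).

Let us turn to composite bosons, for which $\Omega\ge2$. The measure $\sigma$ in (5) is now supported in $|t|\ge3$. On $(-3,3)$ the function $S$ is therefore real and strictly increasing, with $S(0)>0$. By (5) its zero is the gap edge, so $S(-1)=0$. It follows that $G$ is imaginary on $(1,3)$, and we may take $L=3$.

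The threshold also forces $\Delta(i\omega)$ to decay slowly. For $|t|\ge3$ we have $1/(t+1)\le t/(t^2+3)$. Combining this with $S(-1)=0$ gives

$$Z(2)-\phi(2)=5\int\frac{d\sigma}{(t+1)(t^2+4)}\le5\int\frac{t\,d\sigma}{(t^2+3)(t^2+4)}=5\big[\phi(\sqrt3)-\phi(2)\big]. \tag{15}$$

With $X=\Omega^2+\omega^2$ and $x=\omega'^2$, the contribution of one mode to $\phi$ is

$$\phi_\Omega(\omega)=\Omega^2\int_0^\infty\frac{X+x}{(X-x)^2+4\Omega^2x}\,\sin\theta(\omega')\,d\omega'.$$

The $X$-derivative of $X$ times this kernel has the sign of $X(8\Omega^2-3X)+x(x+2X+4\Omega^2)$, which is positive for $\omega\le2\le\Omega$. So $(\Omega^2+\omega^2)\phi_\Omega$ increases on $0\le\omega\le2$, and hence so does $(4+\omega^2)\phi$.

In particular $\phi(\sqrt3)\le\frac87\phi(2)$, and (15) yields $\Delta(2i)\ge7/12$, that is, $\theta(2)>0.2837$. For $M=9.7$ one has $\theta_*(2)<0.2824$. Thus (14) holds with $L=3$, $M=9.7$ and $\omega_*=2$.

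This also controls the density of states. For $1<E<3$ we have $N=(|G|+|G|^{-1})/2$. The bound $\xi\ge0$ gives

$$|G|^{-2}\le\frac{(E-1)(3+E)}{(E+1)(3-E)}\le|G_*|^2 ,$$

where the last step uses $E^2\le M$. Together with (14), this implies

$$N(E)\le\frac{|G_*|+|G_*|^{-1}}2=\frac{E\cosh\eta+\sinh\eta}{\sqrt{E^2-1}},\qquad \eta=\mathrm{artanh}\frac E3-2\,\mathrm{artanh}\frac EM .$$

Since $M>6$, the numerator has non-negative Taylor coefficients and is convex. Its values at $E=1$ and $E=2$ are below $1.15$ and $2.55$. On $(1,2]$ we therefore have

$$N\le N_1(E)\equiv\frac{1.15+1.4(E-1)}{\sqrt{E^2-1}} .$$

On $(2,3)$ we use $1\le|G_*|\le2.55/\sqrt{3-E}$ and $N_1>1.37$, so that $N\le N_1+1.275/\sqrt{3-E}-0.87$. Beyond $E=3$ we use $\int N\,dE/(E^2+9)\le\pi/6$, which follows from (6).

Consider now a weight $r(E)\ge0$ that is at most $r_0+r_1(E-1)$ on $[1,3]$ and at most $(r_0+2r_1)e^{E-3}$ beyond, with $r_0,r_1\ge0$. For $\beta\ge11/4$ the three estimates give

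$$\int Nn_F\,r\,dE\le r_0J_0+r_1J_1,\qquad J_0=I_0+R,\qquad J_1=I_1+2R, \tag{16}$$

where

$$I_j=\int_1^\infty(E-1)^jN_1n_F\,dE,\qquad R=\int_2^3\Big[\frac{1.275}{\sqrt{3-E}}-0.87\Big]e^{-\beta E}dE+3\pi e^{-3\beta}.$$

To evaluate $I_j$ we use $n_F\le e^{-\beta E}-e^{-2\beta E}+e^{-3\beta E}$. The integrals $\int_1^\infty E^je^{-\beta E}(E^2-1)^{-1/2}dE$ equal $K_0$, $K_1$ and $K_0+K_1/\beta$ for $j=0,1,2$, with Bessel functions of argument $\beta$. In $R$ we use

$$\int_2^3\frac{e^{-\beta E}}{\sqrt{3-E}}\,dE=2e^{-3\beta}\sum_{k\ge0}\frac{\beta^k}{k!\,(2k+1)} .$$

The resulting bounds are:

| $\beta$ | $\theta_0>$ | $2a\gamma>$ | $I_0<$ | $I_1<$ | $R<$ | $J_0<$ | $J_1<$ |
|---|---|---|---|---|---|---|---|
| $3$ | 0.6415 | 0.249 | 0.0461 | 0.0097 | 0.0019 | 0.048 | 0.014 |
| $11/4$ | 0.5896 | 0.214 | 0.0619 | 0.0145 | 0.0037 | 0.066 | 0.022 |

The conditions (9) with $n\ge1$ can be treated at both temperatures together, since $\omega_n\ge3a>3$ and $a^2<1.31$. By (11),

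$$(\Omega^2+\nu_n^2)/\sqrt D\le1.08+0.35(E-1),$$

so (10) and (16) give $\ell^F/k_\Omega(\nu_n)<0.158$. By (12) and (13),

$$\frac{\ell^B}{k_\Omega(\nu_n)}\le\pi\Omega n_B\,\kappa\,\frac{10+\Omega^2}9\Big(1+\frac{\Omega^2}{18}\Big)<0.032 ,$$

because the middle expression decreases for $\Omega\ge2$. The sum, $0.190$, is below $2a\gamma$ in both cases.

Only $n=0$ remains. Here the second bound in (12) gives

$$\ell^B\le B(\Omega)\equiv\pi\Omega n_B\Big(\frac12+\frac{\kappa\Omega^2}{2a^2}\Big).$$

For (B) take $\beta=3$. The ratio $B(\Omega)/k_\Omega(2a)$ decreases for $\Omega\ge2$ and is below $0.056$ at $\Omega=2$. For the quasiparticle term we need $r(E)=\sup_{\Omega\ge2}(\Omega^2+4a^2)/\sqrt D$. The quotient increases with $\Omega$ until $\Omega^2+a^2-E^2=4a^2E^2/(3a^2+E^2)$ and decreases afterwards. Hence

$$r=\frac{4+4a^2}{[(E^2+a^2-4)^2+16a^2]^{1/2}}\quad(E\le\sqrt3),\qquad r\le\frac{[(E^2+a^2)(E^2+9a^2)]^{1/2}}{2aE}\quad(E\ge\sqrt3).$$

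The first expression is below $1.83$ at $E=1$, and the second is below $2.01$ at $E=\sqrt3$. Both have slope less than $1/2$. So $r\le1.83+(E-1)/2$, and (16) gives $\ell^F/k_\Omega(2a)<0.190$. Since $0.190+0.056<0.249$, condition (9) holds and $T_c>\Delta_g/3$. This proves (B).

For (C) take $\beta=11/4$. The quotient $\Omega^2/\sqrt D$ is at most $1$ for $E\le a$ and at most $(E^2+a^2)/(2aE)$ for $E\ge a$. This convex bound satisfies the hypothesis of (16) with $r_0=1$ and $r_1=0.26$, so $\ell^F<0.144$. Condition (9) for $n=0$ thus follows from $\int H\,d\Lambda>0$, where

$$H(\Omega)=0.214\,k_\Omega(2a)-0.144-B(\Omega)$$

is increasing for $\Omega\ge2$. Using $B\le0.039\,(\Omega/2)^3e^{-\beta(\Omega-2)}$, we find

$$\int_2^8H\,\frac{d\Omega}\Omega>0.107\ln\frac{64+4a^2}{4+4a^2}-0.144\ln4-0.011>0.004 .$$

So $H$ changes sign once, at a point below $\Omega=8$. A non-decreasing $\alpha^2F$ gives at least as much weight to the positive part of $H$ as to the negative part, and modes above $\Omega=8$ contribute positively. Therefore $\int H\,d\Lambda>0$ and $T_c>4\Delta_g/11$, which proves (C).

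We return to the phenomenology. The composite boson considered in Ref. [1] is of marginal-Fermi-liquid type, with a spectrum that is flat between $2\Delta_g$ and a cutoff. Result (C) applies once the cutoff exceeds $8\Delta_g$, about $0.18$ eV for $T_c=90$ K. For attractive coupling, *the tunneling values $2\Delta_g\approx5.5T_c$–$6T_c$ used there already exclude this scenario*. Neither the infrared edge nor the clean limit is needed.

Result (B) makes no assumption on the shape of the spectrum. Under (1), a ratio of $6$ or more requires boson weight below $2\Delta_g$. For a clean sample the absorption edge $2\Delta_g+\Omega_{\min}$ of Ref. [1] is then predicted to lie below $4\Delta_g$. Result (A) supplies the opposite test: a ratio of $16$ or more cannot come from any temperature-independent boson in this theory.

We do not claim that the constants are optimal. The numerical strong-coupling values $\Delta_g\approx1.16\sqrt{\lambda\langle\Omega^2\rangle}$ [6] and $T_c\approx0.1827\sqrt{\lambda\langle\Omega^2\rangle}$ [7] give a ratio of $12.7$, so (A) is within about $26\%$ of the best possible constant. The interpolation formula of Ref. [4] suggests that the best constant in (B) is near $5.1$. For an arbitrary composite spectrum we have proved only $6$, which excludes just the upper end of the range quoted in Ref. [1].

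The bounds also have a definite scope. They do not cover a Coulomb pseudopotential, a pair-breaking channel, which can raise the ratio [15], or a feedback that violates (1). In those cases the infrared test remains a complementary one. They do not cover anisotropic gaps either. The cuprates are now generally regarded as d-wave, so our application to their data is made within the s-wave hypothesis of Ref. [1].

To conclude, in isotropic Eliashberg theory with attractive coupling the ratio $2\Delta_g/T_c$ is bounded uniformly over all boson spectra. The bound falls from $16$ to $6$ when the boson is gapped at $2\Delta_g$, and to $5.5$ when it is a broad continuum. A tunneling measurement together with $T_c$ can therefore rule out either kind of mediator.

---

[1] G. Varelogiannis and L. Pietronero, arXiv:cond-mat/9509019.

[2] Y. Kuroda and C. M. Varma, Phys. Rev. B **42**, 8619 (1990).

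[3] J. P. Carbotte, E. Schachinger and D. N. Basov, Nature **401**, 354 (1999); Ar. Abanov, A. V. Chubukov and J. Schmalian, J. Electron Spectrosc. Relat. Phenom. **117**, 129 (2001).

[4] B. Mitrović, H. G. Zarate and J. P. Carbotte, Phys. Rev. B **29**, 184 (1984).

[5] J. P. Carbotte, F. Marsiglio and B. Mitrović, Phys. Rev. B **33**, 6135 (1986).

[6] V. Z. Kresin, Solid State Commun. **63**, 725 (1987); F. Marsiglio and J. P. Carbotte, Phys. Rev. B **43**, 5355 (1991); R. Combescot, Phys. Rev. B **51**, 11625 (1995).

[7] P. B. Allen and R. C. Dynes, Phys. Rev. B **12**, 905 (1975); M. K.-H. Kiessling, B. L. Altshuler and E. A. Yuzbashyan, J. Stat. Phys. **192**, 94 (2025).

[8] D. Rens, arXiv:2611.20496; Kondratev, preprint, doi:10.5281/zenodo.22848039 (2026). A rearrangement related to (8), for the finite-temperature free energy with $\sin\theta_n$ as variable, appears in D. Rens, arXiv:2611.21773.

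[9] L. Liang and W. Li, arXiv:2612.36524.

[10] Y.-M. Wu, A. Abanov and A. V. Chubukov, arXiv:1811.02087.

[11] E. A. Yuzbashyan and B. L. Altshuler, Phys. Rev. B **106**, 014512 (2022).

[12] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[13] G. Bergmann and D. Rainer, Z. Phys. **263**, 59 (1973).

[14] F. Marsiglio, M. Schossmann and J. P. Carbotte, Phys. Rev. B **37**, 4965 (1988).

[15] M. L. Horbach, F. L. J. Vos and W. van Saarloos, Phys. Rev. B **48**, 4061 (1993).
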